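\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notrem}[theorem]{Notation and Remarks}
\newtheorem{defrem}[theorem]{Definition and Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\tilde X}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Jn}{Join}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Secant loci of scrolls and $2\times 2$ matrices]
{On the secant stratification of rational normal scrolls:
a proof by $2\times 2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\X \subset \PP^{r+1}_K$ be a rational normal scroll of codimension at
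least $2$. Brodmann and Park proved that the secant locus of $\X$ with respect
to a point $p \notin \X$ is of one of six types, and they determined where
each type occurs. We prove their theorem by linear algebra, in every
characteristic and for smooth and singular scrolls at once. Modulo the vertex,
the secant cone is a linear space of $2\times 2$ matrices, and the secant locus
is cut out by the determinant. The six types correspond to the six positions of
a linear subspace of $\PP^2_K$ relative to a smooth conic.

As an application we recover the arithmetic depth of the projection of $\X$
from $p$, and the list of non-normal Del Pezzo varieties obtained in this way.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $K$ is algebraically closed, and no assumption is made on its
characteristic.

Let $\X \subset \PP^{r+1}_K$ be a variety of minimal degree and of codimension
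at least $2$, that is, a rational normal scroll or (a cone over) the Veronese
surface. Its projection $X_p \subset \PP^r_K$ from a point $p \notin \X$ is of
almost minimal degree. By Brodmann and Schenzel \cite[Theorems 1.2, 1.3]{BS},
every variety of almost minimal degree other than a normal Del Pezzo variety is
such a projection, and the depth and the non-normal locus of $X_p$ can be read
off from the secant locus $\Sigma_p(\X)$. This leads to the following question.

\begin{enumerate}
\item[(1.1)] Which schemes occur as $\Sigma_p(\X)$, and for which points $p$
does each of them occur?
\end{enumerate}

The Veronese case is classical (see Remark~\ref{rem:veronese}). For scrolls
the answer is the main result of Brodmann and Park
\cite[Theorems 3.2, 3.4, 4.2, 5.3]{BP}. Up to forming a cone, the secant locus
is empty, two points, a double point, two coplanar lines, a smooth conic or a
smooth quadric surface, and the six corresponding strata are described by
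joins and by the tangent and secant varieties.

The proof in \cite{BP} starts from the fact that the secant cone is a linear
space in which $\Sigma_p(\X)$ is a hyperquadric. This is taken from \cite{BS},
where it comes out of a study of deficiency modules and canonical modules.
There are other proofs by means of linear syzygies, due to Park
\cite[Corollary 3.2]{P} and to Ahn and Kwak \cite{AK}, and there is an earlier
version due to Vermeire \cite{V}. These general results do not tell which
hyperquadrics occur on a scroll, nor where. In \cite{BP} the impossible ones
are excluded one at a time. The strata are then found by separate geometric
arguments, which use subscrolls, auxiliary projections and a dimension estimate
for entry loci.

The purpose of this note is to replace all three steps by one computation.
The scroll is defined by the $2\times2$ minors of a matrix $M$ with two rows.
Lemma~\ref{lem:key} shows that the secant cone consists of the points $x$ with
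\[
M(x) = T\,M(p) \quad \text{for some $2\times2$ matrix $T$},
\]
and that the secant locus has the equation $\det T = 0$. So, for a smooth
scroll, every secant locus is a linear section of one fixed smooth quadric
surface. This already gives the list of six types. The linear conditions on $T$
are the triples of consecutive coordinates of $p$. These triples span a linear
subspace $H(p) \subseteq \PP^2_K$, whose position relative to a fixed conic
gives both the type of $\Sigma_p(\X)$ (Theorem~\ref{thm:loci}) and the location
of $p$ (Theorem~\ref{thm:strata}). Together these two theorems are the full
result of \cite{BP} quoted above. In Section~5 we also deduce the application
to Del Pezzo varieties, \cite[Theorem 6.2]{BP}. No result of the papers
mentioned in this introduction is used in the proofs.

Some of the ingredients are well known. That the quadrics through a variety
contract its secant lines is the starting point of \cite{V}. The matrix $N$ of
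consecutive triples is the one whose $3\times3$ minors define the secant
variety, see Catalano-Johnson \cite{CJ}. For a rational normal curve it is a
catalecticant, and the use of its kernel goes back to Sylvester. The closest
earlier result is the theorem of Brodmann, Park and Schenzel \cite{BPS} that
the rank of $N(p)$ determines the depth of $X_p$, and hence the dimension of
the secant cone. These two formulas, which reappear below, are theirs. (We
have compared with the stated result of \cite{BPS} only, not with its proof.)
What we contribute is the derivation of the whole stratification from the map
$x \mapsto T$, which supplies the equation of the secant locus along with its
dimension.

\section{Preliminaries}

\begin{notrem}\label{not:scroll}
(A) Fix integers $h \geq -1$ and $1 \leq a_1 \leq \dots \leq a_n$ with
$d := a_1 + \dots + a_n \geq 3$. Put
\[
E_0 := K^{a_1+1} \oplus \dots \oplus K^{a_n+1}, \qquad
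E := K^{h+1} \oplus E_0, \qquad \PP^{r+1}_K := \PP(E).
\]
A non-zero vector and the point it spans are denoted by the same letter. For
$x \in E$ let $\bar x = (x_1, \dots, x_n)$ be its component in $E_0$. We call
$x_i = (x_{i,0}, \dots, x_{i,a_i})$ the $i$-th \emph{block} of $x$.

For $u = (s,t) \neq 0$ let $u^{(a)} := (s^a, s^{a-1}t, \dots, t^a)$. Solving
the equations $t x_{i,j} = s x_{i,j+1}$ we see that
\begin{equation}\label{eq:pairs}
x_i \in K u^{(a_i)} \iff
(x_{i,j}, x_{i,j+1}) \in Ku \ \text{ for } 0 \leq j < a_i .
\end{equation}

\noindent (B) The smooth scroll $\X_0 = S(a_1, \dots, a_n) \subset \PP(E_0)$ is
the union of the rulings
\[
\mathbb L(u) := \{ x \in \PP(E_0) \mid x_i \in K u^{(a_i)} \text{ for all } i\},
\qquad u \in \PP^1_K .
\]
They are the fibres of a morphism $\varphi : \X_0 \to \PP^1_K$. A \emph{line
section} is a line in $\X_0$ which $\varphi$ maps isomorphically onto
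$\PP^1_K$. Let $\X \subset \PP^{r+1}_K$ be the cone over $\X_0$ with vertex
$Z := \PP(K^{h+1})$. It has dimension $n+h+1$ and codimension $d-1$. Every
rational normal scroll of codimension at least $2$ is of this form.

\noindent (C) Let $M(x)$ be the $2 \times d$ matrix and $N(x)$ the
$3 \times (d-n)$ matrix whose columns, listed block by block, are respectively
\[
\begin{pmatrix} x_{i,j} \\ x_{i,j+1} \end{pmatrix} \ (0 \leq j \leq a_i - 1)
\qquad \text{and} \qquad
\begin{pmatrix} x_{i,j} \\ x_{i,j+1} \\ x_{i,j+2} \end{pmatrix}
\ (0 \leq j \leq a_i - 2).
\]
We use the classical facts that the $2 \times 2$ minors of $M$ generate the
ideal of $\X$ and, in Section~5 only, that $\X$ is arithmetically
Cohen-Macaulay (cf. \cite[Theorem 6.4 and Section A2H]{E}).

Let $H(x) \subseteq \PP^2_K$ be the projectivized column space of $N(x)$. It is
empty if $N(x)$ has no non-zero column. Finally, let
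\[
\Gamma := \{ u^{(2)} \mid u \in \PP^1_K \} = \{ y_0 y_2 = y_1^2 \}
\subset \PP^2_K .
\]
\end{notrem}

\begin{notrem}\label{not:secant}
(A) A line $\ell$ is \emph{secant} to $\X$ if the scheme $\ell \cap \X$ has
length at least $2$. For $p \notin \X$, the \emph{secant cone} $\Sec_p(\X)$ is
the union of $\{p\}$ and the secant lines through $p$, with its reduced
structure. The \emph{secant locus} is the scheme
$\Sigma_p(\X) := \X \cap \Sec_p(\X)$.

\noindent (B) $\Jn(Y,Y')$ is the closure of the union of $Y$, $Y'$ and the
lines joining a point of $Y$ to a different point of $Y'$. In particular
$\Jn(\emptyset, Y) = Y$. The secant variety of $\X_0$ is
$\Sec(\X_0) := \Jn(\X_0,\X_0)$, and the tangent variety $\Tan(\X_0)$ is the
union of the embedded tangent spaces. As for any smooth projective variety,
$\Tan(\X_0)$ is closed, and it lies in $\Sec(\X_0)$ because tangent lines are
limits of chords.
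\end{notrem}

\section{The Six Secant Loci}

In this section we fix a point $p \in \PP^{r+1}_K \setminus \X$ and compute its
secant locus.

\begin{notrem}
Consider the linear subspace
\[
\Lambda := \{ x \in E \mid \text{the rows of $M(x)$ lie in the row space of
$M(p)$} \}.
\]
Since $M(p)$ has rank $2$, each $x \in \Lambda$ determines a unique
$2\times2$ matrix $T(x)$ with
\[
M(x) = T(x)\,M(p).
\]
The map $T$ is linear, its kernel is $K^{h+1}$, and $T(p)$ is the identity
matrix $\one$.
\end{notrem}

\begin{lemma}\label{lem:key}
$(1)$ $\Sec_p(\X) = \PP(\Lambda)$, and $\Sigma_p(\X)$ is the subscheme of
$\PP(\Lambda)$ defined by $\det T(x) = 0$.

\noindent $(2)$ A matrix
$\left(\begin{smallmatrix} \alpha & \beta \\ \gamma & \delta
\end{smallmatrix}\right)$
belongs to $T(\Lambda)$ if and only if
$(\gamma,\ \delta - \alpha,\ -\beta)\, N(p) = 0$.
\end{lemma}

\begin{proof}
(1): On $\Lambda$, each $2\times2$ minor of $M(x)$ is $\det T(x)$ times the
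corresponding minor of $M(p)$. So the scheme $\X \cap \PP(\Lambda)$ is the
hyperquadric $\det T(x) = 0$. In particular every line through $p$ in
$\PP(\Lambda)$ is secant to $\X$.

Conversely, let $\ell$ be a secant line through $p$. The minors of $M$ restrict
to binary quadratic forms on $\ell$ which vanish on a common subscheme of
length $2$. Hence they are scalar multiples of a single form. For
$x \in \ell \setminus \X$ these minors are the Pl\"ucker coordinates of the row
space of $M(x)$, so this row space does not depend on $x$. Thus
$\ell \setminus \X$, and with it $\ell$, lies in $\PP(\Lambda)$.

(2): A $2 \times d$ matrix has the form $M(x)$ if and only if, for any two
adjacent columns of the same block, the lower entry of the first equals the
upper entry of the second. For the matrix
$\left(\begin{smallmatrix} \alpha & \beta \\ \gamma & \delta
\end{smallmatrix}\right) M(p)$
this says
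\[
\gamma\, p_{i,j} + \delta\, p_{i,j+1} = \alpha\, p_{i,j+1} + \beta\, p_{i,j+2}
\qquad (1 \leq i \leq n,\ 0 \leq j \leq a_i - 2). \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:loci}
Let $p \in \PP^{r+1}_K \setminus \X$ and $\rho := \rank N(p)$. Then
\[
\Sec_{\bar p}(\X_0) = \PP^{3-\rho}_K \quad \text{and} \quad
\Sec_p(\X) = \langle Z, \Sec_{\bar p}(\X_0) \rangle = \PP^{h+4-\rho}_K .
\]
In these spaces $\Sigma_{\bar p}(\X_0)$ and $\Sigma_p(\X)$ are defined by the
same quadratic form, so that the second is the cone over the first with vertex
$Z$. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] $H(p) = \PP^2_K$, $\Sigma_{\bar p}(\X_0)$ is empty, and
$\Sigma_p(\X) = 2Z \subset \langle Z, p \rangle$.
\item[(b)] $H(p)$ is a line meeting $\Gamma$ in two distinct points, and
$\Sigma_{\bar p}(\X_0)$ consists of two simple points.
\item[(c)] $H(p)$ is a tangent line of $\Gamma$, and $\Sigma_{\bar p}(\X_0)$ is
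a double point.
\item[(d)] $H(p)$ is a point of $\Gamma$, and $\Sigma_{\bar p}(\X_0)$ is the
union of two coplanar lines. One lies in a ruling and the other is a line
section.
\item[(e)] $H(p)$ is a point outside $\Gamma$, and $\Sigma_{\bar p}(\X_0)$ is a
smooth conic.
\item[(f)] $H(p)$ is empty, and $\Sigma_{\bar p}(\X_0)$ is a smooth quadric
surface.
\end{enumerate}
\end{theorem}

\begin{proof}
As $M(x) = M(\bar x)$, we have $\Lambda = K^{h+1} \oplus (\Lambda \cap E_0)$
and $T(x) = T(\bar x)$. Let $\mathcal Q = \{ \det = 0\}$ be the smooth quadric
in the space $\PP^3_K$ of $2\times2$ matrices, and let
$\Pi := \PP(T(\Lambda))$. By Lemma~\ref{lem:key}(2), $\dim \Pi = 3 - \rho$.
Now Lemma~\ref{lem:key}(1), applied to $(\X,p)$ and to $(\X_0, \bar p)$, gives
the assertions preceding the list. It also shows that $T$ identifies
\begin{equation}\label{eq:section}
\Sec_{\bar p}(\X_0) \ \text{ with } \ \Pi \qquad \text{and} \qquad
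\Sigma_{\bar p}(\X_0) \ \text{ with } \ \Pi \cap \mathcal Q .
\end{equation}
It remains to read off $\Pi$ from Lemma~\ref{lem:key}(2).

(a), (f): If $H(p) = \PP^2_K$, then $T(\Lambda) = K \one$, and
$\det(\lambda \one) = \lambda^2$. If $H(p) = \emptyset$, then $\Pi = \PP^3_K$.

(b), (c): Let $H(p)$ be the line $c_0y_0 + c_1y_1 + c_2y_2 = 0$. Then $\Pi$ is
spanned by $\one$ and
$F = \left(\begin{smallmatrix} 0 & -c_2 \\ c_0 & c_1 \end{smallmatrix}\right)$.
The schemes $\Pi \cap \mathcal Q$ and $H(p) \cap \Gamma$ are defined by the
binary forms
\[
\det(\lambda \one + \mu F) = \lambda^2 + c_1 \lambda\mu + c_0c_2\, \mu^2
\qquad \text{and} \qquad c_0 s^2 + c_1 st + c_2 t^2 .
\]
Each of these is a square if and only if $c_1^2 = 4c_0c_2$.

(d), (e): Let $H(p)$ be the point $y$. Then $\Pi$ is the plane
$\gamma y_0 + (\delta - \alpha) y_1 - \beta y_2 = 0$. It is the orthogonal
complement of
$F = \left(\begin{smallmatrix} y_1 & -y_0 \\ y_2 & -y_1
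\end{smallmatrix}\right)$
for the polar form $\alpha\delta' + \delta\alpha' - \beta\gamma' -
\gamma\beta'$ of the determinant, which is non-degenerate in every
characteristic. So $\Pi$ is tangent to $\mathcal Q$ if and only if
$\det F = y_0y_2 - y_1^2$ vanishes, that is, $y \in \Gamma$.

A plane which is not tangent cuts $\mathcal Q \cong \PP^1_K \times \PP^1_K$ in
a smooth conic, and a tangent plane cuts it in one line of each family. On
$\Sigma_{\bar p}(\X_0)$ we have $\varphi(x) = \im M(x) = \im T(x)$, so that
$\varphi$ is the restriction of one of the two projections of $\mathcal Q$.
Hence it contracts one of the two lines and is an isomorphism on the other.
\end{proof}

\begin{remark}
All six cases occur for $\X_0 = S(1,1,2,2,2)$. Indeed, the choice
$p_1 = (1,0)$, $p_2 = (0,1)$ ensures that $p \notin \X$, and the other three
blocks can be chosen to make $N(p)$ any $3 \times 3$ matrix.
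\end{remark}

\section{The Secant Stratification}

We now translate the six positions of $H(p)$ into positions of $p$.

\begin{defrem}\label{def:strata}
(A) As in \cite{BP}, let $SL^{\emptyset}(\X)$, $SL^{q_1,q_2}(\X)$,
$SL^{2q}(\X)$, $SL^{L_1 \cup L_2}(\X)$, $SL^{C}(\X)$ and $SL^{Q}(\X)$ be the
sets of points $p \notin \X$ whose secant locus is of the type described in
Theorem~\ref{thm:loci}(a), \dots, (f), respectively. They form the
\emph{secant stratification} of $\X$.

\noindent (B) Let $k$ be the number of indices $i$ with $a_i = 1$. The subscroll
$S(\underline 1) \subseteq \X_0$ consists of the points
$(\mu_1 v, \dots, \mu_k v, 0, \dots, 0)$ with $v \in K^2$ and $\mu_i \in K$.
The Segre variety $\Delta \subset \PP(E_0)$ consists of the points whose blocks
with $a_i = 2$ are multiples of one vector $y \in K^3$ and whose other blocks
vanish. It is the union of the planes of the conic sections of the subscroll
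$S(2, \dots, 2)$. Both $S(\underline 1)$ and $\Delta$ may be empty.
\end{defrem}

\begin{theorem}\label{thm:strata}
Let $\X \subset \PP^{r+1}_K$ be a rational normal scroll of codimension at
least $2$, and put
\begin{gather*}
A := \langle Z, S(\underline 1) \rangle, \qquad
B := \Jn(Z, \Jn(S(\underline 1), \X_0)), \qquad U := \Jn(A, \Delta), \\
V := \Jn(Z, \Tan(\X_0)), \qquad W := \Jn(Z, \Sec(\X_0)).
\end{gather*}
Then $\X \subseteq B$, $A \subseteq B \cap U$,
$B \cup U \subseteq V \subseteq W$ and
\begin{enumerate}
\item[(a)] $SL^{\emptyset}(\X) = \PP^{r+1}_K \setminus W$;
\item[(b)] $SL^{q_1,q_2}(\X) = W \setminus V$;
\item[(c)] $SL^{2q}(\X) = V \setminus (B \cup U)$;
\item[(d)] $SL^{L_1 \cup L_2}(\X) = B \setminus (A \cup \X)$;
\item[(e)] $SL^{C}(\X) = U \setminus B$;
\item[(f)] $SL^{Q}(\X) = A \setminus \X$.
\end{enumerate}
In particular, each non-empty stratum is a quasi-projective variety.
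\end{theorem}

\begin{proof}
The inclusions $\X \subseteq B$ and $A \subseteq U$ hold by definition.
Everything else follows from Theorem~\ref{thm:loci} once we show that, for all
$p \in \PP^{r+1}_K$,
\begin{align}
p \in A &\iff H(p) \text{ is empty}; \label{eq:A} \\
p \in B &\iff H(p) \text{ is empty or a point of } \Gamma; \label{eq:B} \\
p \in U \setminus B &\iff H(p) \text{ is a point outside } \Gamma;
\label{eq:U} \\
p \in V &\iff H(p) \text{ is empty, a point or a tangent line of } \Gamma;
\label{eq:V} \\
p \in W &\iff H(p) \neq \PP^2_K. \label{eq:W}
\end{align}
These are clear for $p \in Z$, and for $p \notin Z$ both sides depend only on
$\bar p$. So we may assume that $Z = \emptyset$ and $\X = \X_0$.

\eqref{eq:A}: Both sides say that $p_i = 0$ for all $i > k$.

\eqref{eq:B}: By \eqref{eq:pairs}, the right side says that there is some
$u \neq 0$ with $p_i \in K u^{(a_i)}$ for all $i > k$. This is a closed
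condition, given by the $2\times2$ minors of the last $n-k$ blocks of $M$. It
holds on $\X$ and does not involve the first $k$ blocks, so it holds on $B$.
Conversely, assume that it holds. Extend $u$ to a basis $u,v$ of $K^2$ and
write $p_i = \lambda_i u + \mu_i v$ for $i \leq k$. Then
$p - (\mu_1 v, \dots, \mu_k v, 0, \dots, 0)$ is zero or a point of
$\mathbb L(u)$, so $p \in B$.

\eqref{eq:U}: A point lies in $U$ if and only if its blocks with $a_i = 2$ are
multiples of one vector $y$ and its blocks with $a_i \geq 3$ vanish. Together
with \eqref{eq:B} this gives ``$\Rightarrow$''. Conversely, let $H(p)$ be a
point $y \notin \Gamma$, so that $(y_0,y_1)$ and $(y_1,y_2)$ are linearly
independent. Two adjacent columns $\lambda y$, $\mu y$ in the same block of
$N(p)$ satisfy $\lambda (y_1,y_2) = \mu (y_0,y_1)$, whence $\lambda = \mu = 0$.
So the blocks with $a_i \geq 3$ vanish and $p \in U$. By \eqref{eq:B},
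$p \notin B$.

\eqref{eq:V}: Both sides hold on $\X$, so let $p \notin \X$. Then $p \in V$ if
and only if some line through $p$ meets $\X$ in a non-reduced scheme. By
\eqref{eq:section} this means that some line in $\Pi$ through $\one$ meets
$\mathcal Q$ in a double point. This fails in cases (a) and (b) of
Theorem~\ref{thm:loci} and holds in case (c). It also holds in the other three
cases. There $\dim \Pi \geq 2$, so $\Pi$ contains a point $F$ with
$\tr F = \det F = 0$, and $\det(\lambda \one + \mu F) = \lambda^2$.

\eqref{eq:W}: The matrix $N(x)$ is linear in $x$ and has rank at most $1$ on
$\X$. So it has rank at most $2$ on every chord, and hence on $W$. Conversely,
if $p \notin \X$ and $\rank N(p) \leq 2$, then $p$ lies on a secant line by
Theorem~\ref{thm:loci}. This line is a chord or a tangent line, so $p \in W$.
\end{proof}

\begin{remark}\label{rem:veronese}
No further type arises if $\X$ is the Veronese surface $S \subset \PP^5_K$ or a
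cone over it with vertex $Z$. Here $\X$ is defined by the entries of the
adjugate $M^*$ of a generic symmetric $3\times3$ matrix $M$. As in
Lemma~\ref{lem:key}, if $\ell$ is a secant line through $p \notin \X$ and
$x \in \ell \setminus \X$, then $M^*(x)$ is a non-zero multiple of $M^*(p)$.

If $M(p)$ has rank $3$, this forces $M(x) \in K M(p)$. So
$\Sec_p(\X) = \langle Z,p \rangle$ and $\Sigma_p(\X) = 2Z$. If $M(p)$ has rank
$2$, it forces $M(x)$ to annihilate $\im M^*(p) = \ker M(p)$. On the linear
space defined by this condition, $M$ is in a suitable basis a generic symmetric
$2\times2$ matrix bordered by zeros. So this space is $\Sec_p(\X)$, and
$\Sigma_p(\X)$ is the cone with vertex $Z$ over a smooth conic. As in
\eqref{eq:W}, the second case occurs exactly on
$\Jn(Z, \Sec(S)) \setminus \X$.
\end{remark}

\section{Non-Normal Del Pezzo Varieties}

We return to the scroll $\X$ of Section~2. Let $X_p \subset \PP^r_K$ be its
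projection from a point $p \notin \X$, and let $\depth(X_p)$ be the depth of
the homogeneous coordinate ring of $X_p$. The next lemma is known from
\cite[Theorem 1.3]{BS} and \cite{BPS}, and the exact sequence in its proof is
that of \cite[Theorem 3.1]{P}. We obtain it directly from $M$. In the language
of \cite{AK}, we compute the first partial elimination ideal.

\begin{lemma}\label{lem:depth}
Let $e := h + 5 - \rank N(p)$. Then $\X \to X_p$ is birational and
$\depth(X_p) = e$. If $e \geq 2$, then $X_p$ is not normal.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:loci}, $\dim_K \Lambda = e$ and
$\dim \Sigma_p(\X) = e-2$, where $\dim \emptyset = -1$. Since $\X$ is
irreducible, non-degenerate and not a hypersurface, it is not contained in
$\Sigma_p(\X)$, and so $e - 2 < \dim \X$.

Write the coordinate ring of $\PP^{r+1}_K$ as $R[z]$, where $R$ is generated by
the linear forms vanishing at $p$ and $z$ is a linear form with $z(p) = 1$. Let
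$\tilde G$ be the coordinate ring of $\X$. The image $G \subseteq \tilde G$ of
$R$ is the coordinate ring of $X_p$. After column operations we have
$M(p) = (\one \mid 0)$, that is
\[
M = \begin{pmatrix}
z + l_1 & l_2 & f_3 & \cdots & f_d \\
l_3 & z + l_4 & g_3 & \cdots & g_d
\end{pmatrix}
\qquad \text{with } l_i, f_j, g_j \in R_1 .
\]
The forms $f_j, g_j$ define $\Lambda$. So, if $J \subset R$ is the ideal they
generate, $R/J$ is a polynomial ring in $e-1$ variables.

The first minor is monic of degree $2$ in $z$, so $\tilde G = G + Gz$. The
minors in the columns $(1,j)$ and $(2,j)$ give $z g_j, z f_j \in G$, so
$J \tilde G \subseteq G$. Modulo $J$ only the first minor survives, so
$\tilde G / J \tilde G$ is free over $R/J$ with basis $1, z$. We thus have an
exact sequence of finite graded $R$-modules
\[
0 \longrightarrow G \longrightarrow \tilde G \longrightarrow (R/J)(-1)
\longrightarrow 0 .
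\]
As $\depth R/J = e - 1 < \dim \X + 1 = \depth \tilde G$, the depth lemma gives
$\depth G = e$. The sequence also shows that the finite morphism $\X \to X_p$
fails to be an isomorphism exactly over a linear space of dimension
$e - 2 < \dim X_p$. This proves the other two claims.
\end{proof}

\begin{remark}
Table~1 collects Theorems~\ref{thm:loci} and~\ref{thm:strata} and
Lemma~\ref{lem:depth}.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\small
\begin{tabular}{|c|c|c|c|}\hline
$H(p)$ & $p \in$ & $\Sigma_{\bar p}(\X_0)$ & $\depth(X_p)$ \\ \hline
$\PP^2_K$ & $\PP^{r+1}_K \setminus W$ & empty & $h+2$ \\ \hline
chord of $\Gamma$ & $W \setminus V$ & two points & $h+3$ \\ \hline
tangent of $\Gamma$ & $V \setminus (B \cup U)$ & double point & $h+3$ \\ \hline
point of $\Gamma$ & $B \setminus (A \cup \X)$ & two lines & $h+4$ \\ \hline
point outside $\Gamma$ & $U \setminus B$ & smooth conic & $h+4$ \\ \hline
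empty & $A \setminus \X$ & smooth quadric surface & $h+5$ \\ \hline
\end{tabular}

\smallskip
Table 1: The six positions of $H(p)$
\end{center}
\end{remark}

Since the projection is birational, $X_p$ has degree $d$ and codimension $d-2$.
So it is a \emph{maximal Del Pezzo variety} in the sense of \cite{BS} exactly
when it is arithmetically Cohen-Macaulay.

\begin{theorem}[{\cite[Theorem 6.2]{BP}}]
Let $p \in \PP^{r+1}_K \setminus \X$. Then $X_p$ is arithmetically
Cohen-Macaulay if and only if one of the following holds. In each case $X_p$ is
a non-normal maximal Del Pezzo variety.
\begin{enumerate}
\item[(a)] $\X_0 = S(a)$ with $a \geq 3$, and $p \in \Jn(Z, \Sec(\X_0))$.
\item[(b)]
\begin{enumerate}
\item[(i)] $\X_0 = S(1,2)$;
\item[(ii)] $\X_0 = S(1,b)$ with $b \geq 3$, and
$p \in \Jn(Z, \Jn(S(1), \X_0))$;
\item[(iii)] $\X_0 = S(2,2)$, and $p \in \Jn(Z, \Delta)$;
\item[(iv)] $\X_0 = S(2,b)$ with $b \geq 3$, and
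$p \in \langle Z, S(2) \rangle$.
\end{enumerate}
\item[(c)]
\begin{enumerate}
\item[(i)] $\X_0 = S(1,1,1)$;
\item[(ii)] $\X_0 = S(1,1,c)$ with $c \geq 2$, and
$p \in \langle Z, S(1,1) \rangle$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The variety $X_p$ is arithmetically Cohen-Macaulay if and only if
$\depth(X_p) \geq n + h + 2$. By Lemma~\ref{lem:depth} this means
$\rank N(p) \leq 3 - n$, and then $X_p$ is not normal. By
\eqref{eq:A}--\eqref{eq:W} the rank condition says that $n = 1$ and $p \in W$,
or $n = 2$ and $p \in B \cup U$, or $n = 3$ and $p \in A$. The first
alternative is (a).

Let $n = 2$. For $S(1,2)$ the matrix $N$ has a single column, so every $p$ is
allowed. For $S(1,b)$ with $b \geq 3$ we have $U = A \subseteq B$. If
$a_1 \geq 2$, then $B = \X$ and $U = \Jn(Z,\Delta)$. Here
$\Delta = \langle S(2) \rangle$ if $a_1 = 2 < a_2$, and $\Delta = \emptyset$ if
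$a_1 \geq 3$. This gives (b).

Let $n = 3$. Then $A \subseteq \X$ if $k \leq 1$,
$A = \langle Z, S(1,1) \rangle$ if $k = 2$, and $A = \PP^{r+1}_K$ if $k = 3$.
This gives (c).
\end{proof}

\end{document}
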